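\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Sch}{\mathcal S}
\newcommand{\Pp}{\mathcal P}
\newcommand{\X}{\mathcal X}
\newcommand{\T}{\mathcal T}
\newcommand{\divv}{\operatorname{div}}

\title{A Short Proof of Regularization\\
for the CBO Equation with Measure Initial Data}
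\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sun's theorem on global well-posedness and
regularization for the isotropic consensus-based optimization equation
with measure initial data. The hypotheses and conclusions are unchanged.
All spatial regularity, before and after the consensus point $m$ begins
to move, comes from one energy estimate, in which derivatives of order
$n$ are weighted by the $n$th power of $\int_0^t|v-m(s)|^2\dd s$.
Global well-posedness follows from an explicit barrier, built from the
same integral, and the contraction principle. No subelliptic estimate,
interior parabolic regularity theory or Malliavin calculus is needed.
The smoothing estimate is quantitative and requires only continuity
of $m$.
\end{abstract}

\tableofcontents

\section{Introduction, main result and assumptions}

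Let $d\geq1$, and let $\lambda,\sigma,\alpha,T$ be positive. For an
objective $f:\R^d\to\R$ with weight $w=e^{-\alpha f}$, the mean-field
model of consensus-based optimization (CBO) \cite{PTTM} is
\begin{equation}\label{eq:cbo}
\partial_t\rho
 =\lambda\divv\big((v-m(t))\rho\big)
  +\frac{\sigma^2}{2}\Delta\big(|v-m(t)|^2\rho\big),
\qquad
m(t)=\frac{\int vw\dd\rho_t}{\int w\dd\rho_t}.
\end{equation}
The unknown is a curve of probability measures $\rho_t$ on $\R^d$,
and $m(t)$ is called the consensus point.

Two difficulties arise. The diffusion vanishes at $m(t)$, so a
singularity there may survive; indeed every Dirac mass is a stationary
solution. In addition, the denominator of $m(t)$ has no obvious lower
bound. Sun \cite{Sun} proved that the solution is global whenever $w$
decays rapidly, and that any motion of the consensus point removes all
singularities. Our purpose is to give a simpler proof of this theorem.

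\begin{definition}[Onset of motion]\label{def:onset}
Given $m\in C([0,T];\R^d)$, let $t_c$ be the largest $t\in[0,T]$ such
that $m$ is constant on $[0,t]$.
\end{definition}

We say that $\rho$ is of class $C^{\infty,r}$ on an open subset of
space--time if it has a density there whose derivatives
$\partial_v^\beta\partial_t^j\rho$ are jointly continuous for all
$\beta$ and all $j\leq r$.

\begin{theorem}[{Well-posedness and regularity; Sun \cite[Theorem~1.2]{Sun}}]
\label{thm:main}
Let Assumption~\ref{ass:main} hold. Then \eqref{eq:cbo} has exactly one
global weak solution starting from $\rho_0$. For each $T<\infty$, this
solution is $W_2$-continuous on $[0,T]$ with bounded fourth moments, and
\begin{equation}\label{eq:m-regularity}
m\in C^k([0,T];\R^d)\cap C^\infty([0,T]\setminus\{t_c\};\R^d),
\end{equation}
with one-sided derivatives at the endpoints. When $t_c=T$, $m$ is
constant and so smooth on all of $[0,T]$. Furthermore:
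\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item \emph{Before the motion.} For $t_c>0$, the solution is smooth on
$(\R^d\setminus\{m(0)\})\times(0,t_c)$.
\item \emph{After the onset of motion.} For $t_c<T$, the solution is
smooth on $\R^d\times(t_c,T)$ and lies in $C((t_c,T];H^s(\R^d))$ for
all $s\geq0$. Its $H^s$ norms are thus bounded on compact subsets of
$(t_c,T]$.
\item \emph{At the onset.} For $0<t_c<T$, the solution is of class
$C^{\infty,k+1}$ near each point $(v_0,t_c)$ with $v_0\neq m(t_c)$, and
$m'(t_c)=\dots=m^{(k)}(t_c)=0$.
\end{enumerate}
\end{theorem}

\paragraph{The accumulated diffusion.}
The proof of (ii) in \cite{Sun} derives an equation for a centered
Fourier transform of $\rho$ and proves a subelliptic commutator estimate
on frequency annuli, valid while a component of $m'$ stays away from
zero. That estimate is localized, iterated and summed over dyadic
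scales, and a second estimate carries the result to later times.
Parts (i) and (iii) have a separate proof, based on interior regularity
theorems for parabolic equations with measure solutions.

We replace all of these steps by an energy estimate with the weight
\begin{equation}\label{eq:theta}
\Theta(v,t)=\int_0^t|v-m(s)|^2\dd s,
\end{equation}
which measures the diffusion received at $v$ up to time $t$. It takes
the place of $t$ in the heat-equation bound
$t^n\|\nabla^nu(t)\|_2^2\leq C\|u(0)\|_2^2$. One integration by parts
and an induction on $n$ give (Lemma~\ref{lem:energy})
\[
\int\Theta^n|\nabla^nu|^2\dd v\leq C\|u(0)\|_2^2 .
\]
An identity for the Laplacian extends the smoothing to measure data
(Proposition~\ref{prop:spatial}). So the solution is smooth in space
wherever $\Theta>0$. With $\bar m_t=t^{-1}\int_0^tm(s)\dd s$, we have
\begin{equation}\label{eq:variance}
\Theta(v,t)=t|v-\bar m_t|^2+V(t),
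\qquad V(t)=\int_0^t|m(s)-\bar m_t|^2\dd s,
\end{equation}
and $V(t)>0$ exactly when $t>t_c$. At positive times, therefore,
$\Theta$ vanishes only on $\{m(0)\}\times(0,t_c]$, which is the set
left out in Theorem~\ref{thm:main}.

\paragraph{Global well-posedness.}
In \cite{Sun}, local solutions are obtained from a time discretization
by compactness, and are identified with laws of diffusions by a
superposition principle. Blow-up is excluded by a lower bound on the
transition law, which rests on Malliavin calculus. We use instead an
explicit barrier, which shows that a fixed ball keeps mass at least
$c(1+\int_0^t|m|^2)^{-p}$ (Lemma~\ref{lem:barrier}). The contraction
principle then applies on the whole of $[0,T]$, with no truncation or
continuation argument.

\begin{remark}[A quantitative bound for continuous centers]
Proposition~\ref{prop:spatial} and \eqref{eq:variance} give
\[
\|\rho_t\|_{H^n(\R^d)}
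 \leq C(n,d,\lambda,\sigma,T)\,\min\{1,V(t)\}^{-d-n/2},
\qquad t_c<t\leq T.
\]
This holds for the linear equation with any continuous center $m$,
whereas the estimates of \cite{Sun} use $m\in C^1$. We have not tried
to optimize the exponent.
\end{remark}

\paragraph{Related literature.}
The proof in \cite{Sun} is the only earlier proof of
Theorem~\ref{thm:main} known to us. We quote none of its lemmas, but we
keep three of its ideas: the matrix-valued noise that makes the
stochastic equation affine; the splitting of the consensus numerator,
which turns a polynomial lower bound on the denominator into a Gronwall
inequality; and the bootstrap between the time regularity of $m$ and
that of integrals against $\rho_t$. The positivity theorem and the
counterexamples of \cite{Sun} are separate results and are not treated
here.

Carrillo--Choi--Totzeck--Tse \cite{CCTT} formulated well-posedness as a
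fixed-point problem for the consensus curve.
Gerber--Hoffmann--Vaes \cite{GHV} widened the class of objectives, and
Baldi \cite{Baldi} gave a proof by truncation and contraction. These
works assume that $f$ is bounded or has two-sided polynomial growth,
which Assumption~\ref{ass:main} does not imply. Energy estimates that
propagate the Sobolev regularity of the initial datum were proved by
Fornasier--Sun \cite{FS} and Wang--Li--Huang \cite{WLH}.
Fornasier--Klock--Riedl \cite{FKR} bound the mass of a ball from below
by testing with a fixed bump function, at an exponential rate that
depends on a bound for $m$. Our barrier has a moving support and is
modeled on those of Krylov--Safonov \cite{KS}.

Energies whose higher-order terms carry powers of $t$ are a classical
route to smoothing; H\'erau \cite{Herau} used them for the kinetic
Fokker--Planck equation. For degenerate parabolic equations whose
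leading coefficients depend only on time, Kim--Kim \cite{KK} and
Kim \cite{Kim} measure regularity through the time integral of the
ellipticity constant. The weight \eqref{eq:theta} is a space-dependent
form of that quantity. Finally, the fact that differentiation only
shifts the parameters of a degenerate model operator, which we use in
\eqref{eq:intertwine}, is familiar from Kimura diffusions \cite{EM}.

\paragraph{Assumptions and notion of solution.}
Constants denoted by $C$ may differ between occurrences. We write
$\Sch$ for the real Schwartz space on $\R^d$ and
$\langle\mu,\phi\rangle=\int\phi\dd\mu$. For an integer $l\geq0$, let
$\X^l$ consist of the functions $\psi\in C^l(\R^d)$ such that
\[
\|\psi\|_{l,N}
 :=\max_{|\beta|\leq l}\,\sup_v\,(1+|v|)^N|\partial^\beta\psi(v)|<\infty
\qquad\text{for all }N\geq0.
\]
By cutoff and mollification, $C_c^\infty$ is dense in $\X^l$ for these
norms.

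\begin{assumption}[Weight and initial measure]\label{ass:main}
For some integer $k\geq1$, we have $f\in C^{2k}(\R^d)$ and
$w,v_1w,\dots,v_dw\in\X^{2k}$. The datum $\rho_0$ belongs to $\Pp_4$,
the set of probability measures on $\R^d$ with finite fourth moment.
\end{assumption}

\begin{definition}[Weak solutions]\label{def:weak}
Let $m\in C([0,T];\R^d)$ and put
\[
y=v-m(t),\qquad
L_{m(t)}=\frac{\sigma^2}{2}|y|^2\Delta-\lambda y\cdot\nabla .
\]
A \emph{probability solution with center $m$} is a narrowly continuous
curve $(\rho_t)_{0\leq t\leq T}$ of probability measures such that
\begin{equation}\label{eq:weak}
\int_0^T\langle\rho_t,\partial_t\varphi+L_{m(t)}\varphi\rangle\dd t=0
\qquad\text{for all }\varphi\in C_c^\infty(\R^d\times(0,T)).
\end{equation}
It is a \emph{weak solution} of \eqref{eq:cbo} if, in addition, $m$ is
the quotient in \eqref{eq:cbo}. A global weak solution is a curve on
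$[0,\infty)$ that is a weak solution on every $[0,T]$.
\end{definition}

This is the solution class of \cite{Sun}. Continuity of $m$ is no
restriction: since $w>0$ and $w,vw$ are bounded and continuous, the
quotient in \eqref{eq:cbo} is continuous along every narrowly
continuous curve.

\paragraph{Arrangement of the paper.}
Section~\ref{sec:linear} collects elementary facts about the equation
with a prescribed center. Section~\ref{sec:regularity} proves the energy
estimate and deduces the regularity statements.
Appendix~\ref{sec:existence}, which depends only on
Section~\ref{sec:linear}, proves existence and uniqueness.

\section{Preliminaries on the linear equation}\label{sec:linear}

In this section $m\in C([0,T];\R^d)$ is prescribed. For $b,c\in\R$ set
\[
K_t^{b,c}=\frac{\sigma^2}{2}|y|^2\Delta+b\,y\cdot\nabla+c .
\]
This family contains both the generator and its formal adjoint:
\[
L_{m(t)}=K_t^{-\lambda,0},\qquad
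L_{m(t)}^*=K_t^{\lambda+2\sigma^2,\,d(\lambda+\sigma^2)}.
\]

\subsection{Solutions in the Schwartz class}

Let $W$ be a $d\times d$ matrix of independent standard Brownian
motions. The equation
\begin{equation}\label{eq:sde}
\dd X_t=b\,(X_t-m(t))\dd t+\sigma\dd W_t\,(X_t-m(t))
\end{equation}
has covariance $\sigma^2|X_t-m(t)|^2I_d$, so its generator is
$K_t^{b,0}$. Besides It\^o's formula, we use two textbook facts
\cite[Chapter~5]{Friedman}. They hold for any stochastic differential
equation on $[0,T]$ whose coefficients are deterministic, continuous in
time and affine in the state.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*]
\item Let $p\geq2$ be an even integer. For each initial value
$X_s\in L^p$ independent of the noise there is a unique strong solution.
Its paths are continuous, and
$\E\sup_{s\leq t\leq T}|X_t|^p\leq C(1+\E|X_s|^p)$ with $C$ independent
of $s$.
\item Let $X^{s,v}$ start from $v$ at time $s$, let $G_s$ be the
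generator, and let $g\in\Sch$. Then $h(v,s)=\E g(X_T^{s,v})$ is
continuous for $s\leq T$. For $s<T$ it is $C^2$ in $v$ and $C^1$ in $s$,
and it solves Kolmogorov's backward equation $\partial_sh+G_sh=0$.
\end{enumerate}

\begin{lemma}[Schwartz solutions]\label{lem:schwartz}
For $b,c\in\R$ and $g\in\Sch$, there is $u\in C^1([0,T];\Sch)$ with
$\partial_tu=K_t^{b,c}u$ and $u(0)=g$.
\end{lemma}

\begin{proof}
The factor $e^{ct}$ reduces the problem to $c=0$. Let $X^{s,v}$ solve
\eqref{eq:sde} with the reversed center $m(T-\cdot)$. By (S2),
$u(v,t)=\E g(X_T^{T-t,v})$ is a classical solution.

The flow is affine: $X_T^{s,v}=J_Tv+\zeta$, where $\zeta=X_T^{s,0}$ and
$\dd J=bJ\dd t+\sigma\dd W\,J$, $J_s=I_d$. Let $M$ solve
$\dd M=(\sigma^2-b)M\dd t-\sigma M\dd W$, $M_s=I_d$. Since
$\dd W\dd W=I_d\dd t$, It\^o's formula gives $MJ=I_d$. Hence
$|v|\leq|M_T|(|J_Tv+\zeta|+|\zeta|)$, and differentiation under the
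expectation yields
\[
\|u(t)\|_{n,N}\leq
C\|g\|_{n,N}\,\E\big[(1+|J_T|)^n(1+|M_T|)^N(1+|\zeta|)^N\big].
\]
By (S1), the right side is bounded uniformly in $s=T-t$. Bounded subsets
of $\Sch$ are relatively compact, so the pointwise continuity of $u$
implies $u\in C([0,T];\Sch)$. The identity
$u(t)=g+\int_0^tK_r^{b,0}u(r)\dd r$ now gives $u\in C^1([0,T];\Sch)$.
\end{proof}

\subsection{Duality and uniqueness}

\begin{lemma}[Duality]\label{lem:duality}
Let $\rho$ be either a probability solution with center $m$, or a
solution of $\partial_t\rho=L_{m(t)}^*\rho$ in $C^1([0,T];\Sch)$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $I\subset[0,T]$ is an interval and $\varphi\in C^1(I;\Sch)$,
then $t\mapsto\langle\rho_t,\varphi_t\rangle$ is in $C^1(I)$, with
derivative $\langle\rho_t,(\partial_t+L_{m(t)})\varphi_t\rangle$.
\item For $t\in(0,T]$ and $\phi\in\Sch$ there is $\phi^t\in\Sch$,
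independent of $\rho$, such that
$\langle\rho_t,\phi\rangle=\langle\rho_0,\phi^t\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Schwartz solutions, (i) is an integration by parts. For a
probability solution, $\langle\rho_t,\varphi_t\rangle$ is continuous in
$t$ whenever $\varphi\in C(I;\Sch)$. Product test functions in
\eqref{eq:weak} therefore give
\[
\langle\rho_t-\rho_s,\phi\rangle
 =\int_s^t\langle\rho_r,L_{m(r)}\phi\rangle\dd r,
\qquad 0\leq s\leq t\leq T,
\]
for $\phi\in C_c^\infty$, and by density for $\phi\in\Sch$. To get (i),
divide
\[
\langle\rho_{t+h},\varphi_{t+h}\rangle-\langle\rho_t,\varphi_t\rangle
 =\langle\rho_{t+h},\varphi_{t+h}-\varphi_t\rangle
  +\langle\rho_{t+h}-\rho_t,\varphi_t\rangle
\]
by $h$ and let $h\to0$.

For (ii), apply Lemma~\ref{lem:schwartz} on $[0,t]$ with center
$m(t-\cdot)$, parameters $(b,c)=(-\lambda,0)$ and datum $\phi$. Then
$\varphi_s=u(t-s)$ satisfies $(\partial_s+L_{m(s)})\varphi_s=0$ and
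$\varphi_t=\phi$. By (i), we may take $\phi^t=\varphi_0$.
\end{proof}

\begin{proposition}[The equation with a prescribed center]
\label{prop:linear}
For $\rho_0\in\Pp_4$ there is exactly one probability solution $\rho^m$
with center $m$ and initial value $\rho_0$. The measure $\rho_t^m$ is
the law of $X_t$ in \eqref{eq:sde} with $b=-\lambda$ and
$X_0\sim\rho_0$. The curve $\rho^m$ is $W_2$-continuous and has bounded
fourth moments.
\end{proposition}

\begin{proof}
By (S1), $\E\sup_{t\leq T}|X_t|^4<\infty$. Dominated convergence gives
$\E|X_t-X_s|^2\to0$ as $s\to t$, so the laws are $W_2$-continuous. They
satisfy \eqref{eq:weak} by It\^o's formula. Uniqueness follows from
Lemma~\ref{lem:duality}(ii).
\end{proof}

\section{Weighted energy estimates and the proof of
\texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}
\label{sec:regularity}

We first estimate Schwartz solutions, then pass to measures, and then
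read off the time derivatives from the equation. Until
Section~\ref{sec:completion}, the center $m$ is an arbitrary continuous
curve.

\subsection{The energy estimate}

We need three properties of the weight \eqref{eq:theta}, the last of
which is the Cauchy--Schwarz inequality:
\begin{equation}\label{eq:theta-properties}
\Theta(\cdot,0)=0,\qquad \partial_t\Theta=|y|^2,\qquad
|\nabla\Theta|^2=4\Big|\int_0^t(v-m(s))\dd s\Big|^2\leq4T\Theta .
\end{equation}
The second property is the reason for this choice of weight. When the
time derivative falls on the weight in the energy of order $n$, it
produces exactly $n$ times the dissipation of order $n-1$.

\begin{lemma}[Weighted energy estimate]\label{lem:energy}
Let $u\in C^1([0,T];\Sch)$ solve $\partial_tu=K_t^{b,c}u$. For every
integer $n\geq0$,
\begin{equation}\label{eq:energy}
\sup_{0\leq t\leq T}\int\Theta^n|\nabla^nu|^2\dd v\leq C\|u(0)\|_2^2,
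\end{equation}
where $C$ depends only on $n,d,\sigma,b,c,T$.
\end{lemma}

\begin{proof}
Set $D_{-1}=0$ and, for $n\geq0$,
\[
E_n(t)=\int\Theta^n|\nabla^nu|^2\dd v,\qquad
D_n(t)=\int\Theta^n|y|^2|\nabla^{n+1}u|^2\dd v .
\]
For $|\beta|=n$, the Leibniz rule gives
\begin{align*}
\partial_t\partial^\beta u
={}&\frac{\sigma^2}{2}\divv\big(|y|^2\nabla\partial^\beta u\big)
 +(b-\sigma^2)\,y\cdot\nabla\partial^\beta u
 +\sigma^2\sum_i\beta_iy_i\,\Delta\partial^{\beta-e_i}u\\
&+\frac{\sigma^2}{2}\sum_i\beta_i(\beta_i-1)\Delta\partial^{\beta-2e_i}u
 +(nb+c)\,\partial^\beta u .
\end{align*}
Thus the tensor $U=\nabla^nu$ satisfies
\[
\partial_tU=\frac{\sigma^2}{2}\divv(|y|^2\nabla U)+F,
\qquad |F|\leq C\big(|y||\nabla U|+|U|\big).
\]
Multiply by $2\Theta^nU$ and integrate by parts. This is legitimate
because $\Theta$ is a polynomial in $v$ with coefficients that are $C^1$
in time. Using $\partial_t\Theta=|y|^2$, we obtain
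\[
E_n'+\sigma^2D_n
 =nD_{n-1}
  -\sigma^2\int|y|^2\big(\nabla(\Theta^n)\cdot\nabla U\big)\cdot U\dd v
  +2\int\Theta^nF\cdot U\dd v .
\]
The first integral vanishes for $n=0$. For $n\geq1$,
\eqref{eq:theta-properties} gives
$|\nabla(\Theta^n)|\leq2n\sqrt T\,\Theta^{n/2}\Theta^{(n-1)/2}$, so its
absolute value is at most $2n\sqrt{T}\sqrt{D_nD_{n-1}}$. The second
integral is at most $C(\sqrt{D_nE_n}+E_n)$. By Young's inequality,
\[
E_n'+\frac{\sigma^2}{2}D_n\leq C(E_n+D_{n-1}),
\]
and Gronwall's lemma yields
\[
\sup_{[0,T]}E_n+\int_0^TD_n\dd t
 \leq C\Big(E_n(0)+\int_0^TD_{n-1}\dd t\Big).
\]
Since $E_0(0)=\|u(0)\|_2^2$ and $E_n(0)=0$ for $n\geq1$, induction on
$n$ proves \eqref{eq:energy}.
\end{proof}

\subsection{Spatial regularity from measure data}

The product rule gives
\[
\Delta(|y|^2\Delta u)=(|y|^2\Delta+4y\cdot\nabla+2d)\Delta u,
\qquad
\Delta(y\cdot\nabla u)=(y\cdot\nabla+2)\Delta u .
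\]
Hence $\Delta K_t^{b,c}=K_t^{b+2\sigma^2,\,c+2b+d\sigma^2}\Delta$. This
change of parameters is a bijection of $\R^2$. Inverting it $d$ times,
we find $b_*,c_*$, depending only on $d,\lambda,\sigma$, such that
\begin{equation}\label{eq:intertwine}
\Delta^dK_t^{b_*,c_*}=L_{m(t)}^*\Delta^d .
\end{equation}

\begin{proposition}[Smoothing where the weight is positive]
\label{prop:spatial}
Let $\rho$ be a probability solution with center $m$. Let
$\tau\in(0,T]$ and $\delta\in(0,1]$, and let $O\subset\R^d$ be an open
set on which $\Theta(\cdot,\tau)\geq\delta$. Then, for every integer
$n\geq0$,
\[
\rho\in C([\tau,T];H^n(O)),\qquad
\sup_{\tau\leq t\leq T}\|\rho_t\|_{H^n(O)}\leq C\delta^{-d-n/2},
\]
where $C$ depends only on $n,d,\lambda,\sigma,T$.
\end{proposition}

\begin{proof}
Define $g$ by $\widehat g=\widehat\rho_0/(1+|\xi|^{2d})$. Since
$|\widehat\rho_0|\leq1$, we have
\[
\rho_0=g+(-\Delta)^dg,\qquad \|g\|_2\leq C(d).
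\]
Choose $g_j\in\Sch$ with $g_j\to g$ in $L^2$. Lemma~\ref{lem:schwartz}
provides Schwartz solutions of $\partial_tu_j=L_{m(t)}^*u_j$ and
$\partial_t\tilde u_j=K_t^{b_*,c_*}\tilde u_j$, both starting from
$g_j$. By \eqref{eq:intertwine},
\[
\rho^j=u_j+(-\Delta)^d\tilde u_j
\]
is a Schwartz solution of $\partial_t\rho^j=L_{m(t)}^*\rho^j$. Its
initial value tends to $\rho_0$ in $\Sch'$, so
Lemma~\ref{lem:duality}(ii) shows that $\rho_t^j\to\rho_t$ in $\Sch'$
for every $t$.

As $\Theta$ is nondecreasing in time, $\Theta\geq\delta$ on
$O\times[\tau,T]$. Lemma~\ref{lem:energy}, applied to $u_i-u_j$ and
$\tilde u_i-\tilde u_j$ at all orders up to $n+2d$, gives
\[
\sup_{\tau\leq t\leq T}\|\rho_t^i-\rho_t^j\|_{H^n(O)}
 \leq C\delta^{-d-n/2}\|g_i-g_j\|_2 .
\]
Thus $(\rho^j)$ converges in $C([\tau,T];H^n(O))$, and its limit must be
$\rho$. The same estimate for $\rho^j$ itself, with $\|g_j\|_2$ on the
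right, gives the stated bound.
\end{proof}

Consider the open set
\begin{equation}\label{eq:omega}
\Omega=\{(v,t)\in\R^d\times(0,T):\Theta(v,t)>0\}
 =\big(\R^d\times(0,T)\big)\setminus\big(\{m(0)\}\times(0,t_c]\big).
\end{equation}
Each of its points has a neighborhood $O\times(\tau,T)$, with $O$ a
ball, to which Proposition~\ref{prop:spatial} applies. By Sobolev
embedding, $\rho$ is of class $C^{\infty,0}$ on $\Omega$. For $\tau>t_c$,
\eqref{eq:variance} allows the choice $O=\R^d$ and
$\delta=\min\{1,V(\tau)\}$. Hence
\begin{equation}\label{eq:global-sobolev}
\rho\in C((t_c,T];H^s(\R^d))\qquad\text{for all }s\geq0.
\end{equation}

\subsection{Time derivatives}

\begin{lemma}[Gain of one time derivative]\label{lem:time}
Let $\rho$ be a probability solution with center $m$, and write
$\Phi_\psi(t)=\langle\rho_t,\psi\rangle$. Suppose that $m\in C^r(I)$ for
an integer $r\geq0$ and a compact interval $I\subset[0,T]$ with nonempty
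interior $I^\circ$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\psi\in\X^{2r+2}$, then $\Phi_\psi\in C^{r+1}(I)$.
\item If $I\subset(t_c,T]$ and $\psi\in\X^0$, then
$\Phi_\psi\in C^{r+1}(I)$.
\item The solution is of class $C^{\infty,r+1}$ on
$\Omega\cap(\R^d\times I^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define differential operators in $v$ by $P_0=\mathrm{Id}$ and
$P_{j+1}=\dot P_j+L_{m(t)}P_j$ for $0\leq j\leq r$, where the dot
differentiates the coefficients in time. By induction, $P_j(t)$ has
order at most $2j$, and its coefficients are polynomials in $v$ and
$m(t),\dots,m^{(j-1)}(t)$. For $\phi\in\Sch$ and $j\leq r$ we thus have
$P_j\phi\in C^1(I;\Sch)$. Repeated use of Lemma~\ref{lem:duality}(i)
shows that $\Phi_\phi\in C^{r+1}(I)$ and
\begin{equation}\label{eq:time}
\Phi_\phi^{(j)}(t)=\langle\rho_t,P_j(t)\phi\rangle,
\qquad 0\leq j\leq r+1 .
\end{equation}

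(a) Since $\rho_t$ has mass one, \eqref{eq:time} gives
$\|\Phi_\phi\|_{C^{r+1}(I)}\leq C\|\phi\|_{2r+2,N}$, with $C$ and $N$
independent of $\phi$. Take $\phi_i\in C_c^\infty$ tending to $\psi$ in
$\X^{2r+2}$. Then $(\Phi_{\phi_i})$ is Cauchy in $C^{r+1}(I)$ and
converges uniformly to $\Phi_\psi$.

(b) By \eqref{eq:global-sobolev}, $\rho_t$ is bounded in
$H^{2r+2}(\R^d)$ for $t\in I$. For $\phi\in C_c^\infty$, write the right
side of \eqref{eq:time} as $\int\phi\,P_j^*\rho_t\dd v$. The
Cauchy--Schwarz inequality gives
$\|\Phi_\phi\|_{C^{r+1}(I)}\leq C\|\phi\|_{0,N}$ for a sufficiently
large $N$. Now argue as in (a), approximating $\psi$ in $\X^0$.

(c) Let $O\times I'$ be an open cylinder in
$\Omega\cap(\R^d\times I^\circ)$. There $\rho$, and hence each
$P_j^*\rho$, is of class $C^{\infty,0}$. Taking arbitrary
$\phi\in C_c^\infty(O)$ in \eqref{eq:time}, we find
\[
(P_j^*\rho)(v,t)-(P_j^*\rho)(v,s)
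 =\int_s^t(P_{j+1}^*\rho)(v,\tau)\dd\tau
\qquad(v\in O,\ s,t\in I',\ j\leq r).
\]
This identity can be differentiated in $v$ any number of times. So
$\partial_v^\beta\partial_t^j\rho=\partial_v^\beta P_j^*\rho$ exists and
is continuous for all $\beta$ and all $j\leq r+1$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence, uniqueness, $W_2$-continuity and the moment bound are proved
in Theorem~\ref{thm:existence} below.

The components of $m$ are $m_i=\Phi_{v_iw}/\Phi_w$, where $\Phi_w>0$,
and they are continuous. Applying Lemma~\ref{lem:time}(a) on $[0,T]$
with $r=0,\dots,k-1$ in turn gives $m\in C^k([0,T])$. If $t_c<\tau<T$,
applying Lemma~\ref{lem:time}(b) with $r=0,1,2,\dots$ gives
$m\in C^\infty([\tau,T])$. As $m$ is constant on $[0,t_c]$, this proves
\eqref{eq:m-regularity}.

We now use Lemma~\ref{lem:time}(c), with $\Omega$ as described in
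\eqref{eq:omega}. The choice $I=[0,t_c]$, with $r$ arbitrary, proves
(i). The choice $I=[\tau,T]$, with $\tau\in(t_c,T)$ and $r$ arbitrary,
proves (ii) together with \eqref{eq:global-sobolev}. Finally, let
$0<t_c<T$ and $v_0\neq m(t_c)=m(0)$. Then $(v_0,t_c)\in\Omega$, and the
choice $I=[0,T]$, $r=k$ gives the regularity in (iii). The derivatives
$m',\dots,m^{(k)}$ are continuous and vanish on $[0,t_c)$, so they
vanish at $t_c$.
\end{proof}

\appendix

\section{Global well-posedness}\label{sec:existence}

Let Assumption~\ref{ass:main} hold and fix $T>0$. For
$m\in C([0,T];\R^d)$, let $\rho^m$ be the solution given by
Proposition~\ref{prop:linear}, and put
\[
Q_m(t)=1+\int_0^t|m(s)|^2\dd s .
\]
Constants in this appendix may depend on $d,\lambda,\sigma,T,w,\rho_0$,
but not on $m$ or $t$.

\subsection{A barrier for the mass of a ball}

\begin{lemma}[Polynomial lower bound]\label{lem:barrier}
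Fix $R>0$ with $\rho_0(\{|v|<R\})>0$. There are constants $c_0,p>0$ such
that, for every $m\in C([0,T];\R^d)$,
\[
\rho_t^m(\{|v|<R\})\geq c_0\,Q_m(t)^{-p},\qquad 0\leq t\leq T .
\]
\end{lemma}

\begin{proof}
Fix $t$ and let $\kappa=1/(4T)$. For $0\leq s\leq t$, write $y=v-m(s)$
and define
\[
z(v,s)=R^2-|v|^2+\kappa\int_s^t|v-m(r)|^2\dd r,
\qquad
q(s)=z(0,s)=R^2+\kappa\int_s^t|m(r)|^2\dd r .
\]
Then $\partial_sz=-\kappa|y|^2$ and $q'=-\kappa|m|^2$. As a polynomial
in $v$,
\[
z=q+\ell\cdot v-a|v|^2,\qquad
\ell=-2\kappa\int_s^tm(r)\dd r,\qquad
a=1-\kappa(t-s)\in[3/4,1].
\]
We claim that
\begin{equation}\label{eq:barrier-facts}
|\nabla z|^2\geq q-z
\quad\text{and}\quad
|y|^2\leq8q+2|m(s)|^2
\qquad\text{on }\{z>0\}.
\end{equation}
The first bound is trivial when $q\leq z$, and otherwise follows from
$|\nabla z|^2=|\ell|^2+4a(q-z)$. For the second, the inequality
$|v-m|^2\leq2|v|^2+2|m|^2$ gives $z\leq2q-|v|^2/2$, so that
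$|v|^2\leq4q$ on $\{z>0\}$.

The function $\varphi=(z_+)^3$ is therefore compactly supported. It is
$C^2$ in $v$ and $C^1$ in $s$. Put $\gamma=\kappa+d\sigma^2+\sigma^2/2$.
On $\{z>0\}$,
\begin{align*}
\frac{(\partial_s+L_{m(s)})\varphi}{3z}
&=\sigma^2|y|^2|\nabla z|^2-\lambda z\,y\cdot\nabla z
   -(\kappa+ad\sigma^2)\,z|y|^2\\
&\geq\frac{\sigma^2}{2}|y|^2|\nabla z|^2
   -\frac{\lambda^2}{2\sigma^2}z^2-(\kappa+d\sigma^2)\,z|y|^2\\
&\geq|y|^2\Big(\frac{\sigma^2}{2}q-\gamma z\Big)
   -\frac{\lambda^2}{2\sigma^2}z^2\\
&\geq-\frac{z^2}{2\sigma^2}\Big(\gamma^2\frac{|y|^2}{q}+\lambda^2\Big).
\end{align*}
The first and last inequalities are Young's inequality, and the middle
one uses $|\nabla z|^2\geq q-z$. The second bound in
\eqref{eq:barrier-facts} now gives
\[
(\partial_s+L_{m(s)})\varphi\geq\Big(p\,\frac{q'}{q}-C_1\Big)\varphi,
\qquad
p=\frac{3\gamma^2}{\kappa\sigma^2},\quad
C_1=\frac{3(8\gamma^2+\lambda^2)}{2\sigma^2}.
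\]
This also holds on $\{z\leq0\}$, where both sides vanish. By It\^o's
formula, $e^{C_1s}q(s)^{-p}\langle\rho_s^m,\varphi(\cdot,s)\rangle$ is
nondecreasing in $s$. We have $z(v,0)\geq z(v,t)=R^2-|v|^2$ and
$q(t)=R^2$, so comparing $s=0$ with $s=t$ gives
\[
q(0)^{-p}\int(R^2-|v|^2)_+^3\dd\rho_0
 \leq e^{C_1T}R^{6-2p}\,\rho_t^m(\{|v|<R\}).
\]
The integral on the left is positive, and
$q(0)\leq\max\{R^2,\kappa\}\,Q_m(t)$. This proves the lemma.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}[Global well-posedness]\label{thm:existence}
Equation \eqref{eq:cbo} has exactly one global weak solution starting
from $\rho_0$. On bounded time intervals it is $W_2$-continuous and has
bounded fourth moments.
\end{theorem}

\begin{proof}
Define a map $\T$ from $C([0,T];\R^d)$ to itself by
\[
\T m(t)=\frac{\langle\rho_t^m,vw\rangle}{\langle\rho_t^m,w\rangle}.
\]
By Proposition~\ref{prop:linear}, the weak solutions on $[0,T]$ starting
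from $\rho_0$ are precisely the curves $\rho^m$ with $\T m=m$, and they
have the stated continuity and moment bounds. It suffices to show that
$\T$ has exactly one fixed point. The solutions for different $T$ are
then consistent and define the global solution.

\emph{Step 1: an invariant set containing every fixed point.}
Since $w$ has a positive minimum on $\{|v|\leq R\}$,
Lemma~\ref{lem:barrier} gives $c_1>0$ with
\begin{equation}\label{eq:denominator}
\langle\rho_t^m,w\rangle\geq c_1Q_m(t)^{-p}.
\end{equation}
Write $Q=Q_m(t)\geq1$ and split the numerator at $|v|=\sqrt Q$. This
gives
\[
|\T m(t)|
 \leq\sqrt Q+\frac{Q^p}{c_1}\sup_{|v|>\sqrt Q}|v|w(v)
 \leq\sqrt Q+\frac1{c_1}\sup_v|v|^{2p+1}w(v).
\]
The last supremum is finite, so there is a constant $C_0$ such that
\begin{equation}\label{eq:growth}
|\T m(t)|^2\leq C_0Q_m(t)\qquad\text{for all }m\text{ and }t .
\end{equation}
Consider the nonempty closed set
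\[
\mathcal K=\big\{m\in C([0,T];\R^d):
 |m(t)|^2\leq C_0e^{C_0t}\text{ for all }t\big\}.
\]
For $m\in\mathcal K$ we have $Q_m(t)\leq e^{C_0t}$, and
\eqref{eq:growth} shows that $\T m\in\mathcal K$. If $m$ is any fixed
point, then \eqref{eq:growth} reads $Q_m'\leq C_0Q_m$. Again
$Q_m(t)\leq e^{C_0t}$, and so $m=\T m\in\mathcal K$.

\emph{Step 2: contraction.}
Let $m,\tilde m\in\mathcal K$. Let $X,\tilde X$ be the corresponding
solutions of \eqref{eq:sde} with $b=-\lambda$, with the same noise and
the same initial value of law $\rho_0$. Put $Z=X-\tilde X$ and
$h=m-\tilde m$. By It\^o's formula,
\[
\frac{\mathrm d}{\mathrm dt}\E|Z|^2
 =-2\lambda\,\E[Z\cdot(Z-h)]+d\sigma^2\,\E|Z-h|^2
 \leq C\big(\E|Z|^2+|h|^2\big).
\]
The functions $w$ and $vw$ are bounded and Lipschitz. By
\eqref{eq:denominator}, the denominators of $\T m$ and $\T\tilde m$ are
at least $c_1e^{-pC_0T}$. Together with Gronwall's lemma, this gives
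\[
|\T m(t)-\T\tilde m(t)|^2\leq C\,\E|Z_t|^2
 \leq C_2\int_0^t|m(s)-\tilde m(s)|^2\dd s .
\]
Iterating, we obtain
\[
\|\T^nm-\T^n\tilde m\|_\infty^2
 \leq\frac{(C_2T)^n}{n!}\|m-\tilde m\|_\infty^2 .
\]
Some power of $\T$ is therefore a contraction of the complete metric
space $\mathcal K$. Hence $\T$ has exactly one fixed point in
$\mathcal K$, and by Step~1 it has no other.
\end{proof}

\end{document}
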